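\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Competition between switching and simply diffusing populations: a short proof of competitive exclusion with explicit thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two ecologically identical populations in a heterogeneous habitat. One switches between diffusion rates $d_1<d_2$, and the other diffuses at a single rate $d_3$. Cantrell, Cosner and Yu showed that, for sufficiently fast switching, there are constants $C_1\le C_2$, strictly between $d_1$ and a weighted arithmetic mean of $d_1$ and $d_2$, such that the switching population loses if $d_3<C_1$ and wins if $d_3>C_2$. We give a short proof of this theorem from one identity for a quadratic form and one comparison argument. The proof also gives formulas for both constants. In particular, $C_1$ can be taken to be the weighted harmonic mean of $d_1$ and $d_2$, and no larger value works for all habitats.
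\end{abstract}

\section{Introduction}

In a closed habitat that varies in space but not in time, random movement tends to carry individuals away from favorable places. Hastings \cite{Hastings} and Dockery et al.\ \cite{Dockery} showed that this selects for the slower of two otherwise identical diffusers; see \cite{CCbook,CL,LLL} for background and later developments. When individuals alternate between two modes of movement, it is no longer clear which competitor should count as the slower one. Cantrell, Cosner and Yu analyzed a single population of this kind in \cite{CCY18}. In \cite{CCY} they let it compete with a population that has one diffusion rate $d_3$. Their main result, \cite[Theorem 4.6]{CCY}, determines the global dynamics for all $d_3$ outside a compact subinterval of $(d_1,\bar d)$, where $\bar d$ is the time-averaged diffusion rate of a switching individual. (We use the numbering of the arXiv version of \cite{CCY}.)

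The proof in \cite{CCY}, which is the only one we know of, has four stages. Each population is first shown to have a globally attracting steady state when alone. The linear stability of the two semi-trivial states is then determined. Next, coexistence states are ruled out for $d_3\notin(d_1,\bar d)$, and this is extended a little way into the interval by studying limits of normalized sequences of steady states at both endpoints. Finally, the theory of abstract competitive systems due to Hsu, Smith and Waltman \cite{HSW}, with its complement by Lam and Munther \cite{LM}, gives global stability.

We replace the two middle stages by a single computation. We write the energy of the switching population in terms of its total density and the net rate of exchange between its two modes. Completing a square gives $C_1$, and inserting one test function gives $C_2$. These explicit constants already lie strictly between $d_1$ and $\bar d$, so no limiting argument is needed. The first and last stages are replaced by trapping each solution between two monotone orbits. The same argument serves for either winner, and it proves the existence, uniqueness and global asymptotic stability of the winning state together. We use only standard existence and regularity theory, the maximum principle, and Rayleigh's principle.

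Several ingredients come from earlier work. The rectangle in which the switching population is cooperative, the ordering, and the weights that make the switching operator symmetric are all in \cite{CCY}. Our test function is the one used there plus a correction term. The convergence of orbits that start at upper or lower solutions goes back to Sattinger \cite{Sattinger}. Starting such an orbit from a small multiple of a principal eigenfunction is a standard device for competition models \cite{CCbook,Hess,Smith}.

Section 2 introduces the model and the standard facts that we need. Section 3 contains the proof of the exclusion theorem. In Section 4 we read off the corresponding results for varying switching rates, and Section 5 discusses what remains open.

\section{Order structure and principal eigenvalues}

The model is
\begin{equation}\label{model}
\begin{aligned}
&u_t=d_1\Delta u-\alpha u+\beta v+u(m(x)-u-v-w)&&\text{in }(0,\infty)\times\Omega,\\
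&v_t=d_2\Delta v+\alpha u-\beta v+v(m(x)-u-v-w)&&\text{in }(0,\infty)\times\Omega,\\
&w_t=d_3\Delta w+w(m(x)-u-v-w)&&\text{in }(0,\infty)\times\Omega,\\
&\partial_nu=\partial_nv=\partial_nw=0&&\text{on }(0,\infty)\times\partial\Omega.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain of class $C^{2+\theta}$, the function $m$ is H\"older continuous on $\bar\Omega$, and $d_1<d_2$, $d_3$, $\alpha$, $\beta$ are positive constants. Put $\kappa=\alpha+\beta$. Our standing hypothesis is that of \cite{CCY}:

\medskip
\noindent(H)\quad $m$ is not constant, $\int_\Omega m\ge0$, and $0<\max_{\bar\Omega}m<\kappa$.
\medskip

To treat the two populations alike, write $U=(U_1,U_2)$ with $U_1=(u,v)$ and $U_2=w$. Set $h[U]=m-u-v-w$ and
\[
L_1(u,v)=(d_1\Delta u-\alpha u+\beta v,\ d_2\Delta v+\alpha u-\beta v),\qquad L_2w=d_3\Delta w,
\]
always with Neumann boundary conditions. Then \eqref{model} becomes
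\[
\partial_tU_i=F_i(U):=L_iU_i+h[U]\,U_i,\qquad i=1,2.
\]
The constants $M_1=(\beta,\alpha)$ and $M_2=\kappa$ satisfy $L_iM_i=0$. Inequalities between vectors are componentwise, and \emph{positive} means that every component is strictly positive on $\bar\Omega$.

Let $X_1^+=C(\bar\Omega,\R_+^2)$, $X_2^+=C(\bar\Omega,\R_+)$ and $X^+=X_1^+\times X_2^+$, with the supremum norm. By standard parabolic theory \cite[Chapter 7]{Smith}, each $U\in X^+$ gives a unique solution $S_tU\in X^+$. It is classical for $t>0$, exists as long as it stays bounded, and depends continuously on $U$, uniformly on compact time intervals. Bounded orbits are precompact. If $U_i\ne0$, then $(S_tU)_i$ is positive for $t>0$, by the strong maximum principle and $\alpha,\beta>0$. Define
\[
R=\{U\in X^+:U_1\le M_1,\ U_2\le M_2\},\qquad \delta=\kappa-\max_{\bar\Omega}m>0 .
\]

\begin{proposition}\label{box}
Let $U\in X^+$, and let $t_0\ge0$ be such that $U_i\le e^{\delta t_0}M_i$ for $i=1,2$. Then the solution is global, and $S_tU\in R$ for all $t\ge t_0$. In particular, $R$ is positively invariant.
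\end{proposition}

\begin{proof}
The three reaction terms are
\[
u(m-\alpha-u-w)+(\beta-u)v,\quad v(m-\beta-v-w)+(\alpha-v)u,\quad w\,h[U].
\]
For nonnegative arguments, the first is at most $-\delta u$ when $u\ge\beta$. Regard the first equation as a scalar equation for $u$, with $v$ and $w$ as given coefficients. Then $\beta e^{\delta(t_0-t)}$ is an upper solution for $t\le t_0$, and $\beta$ is one for $t\ge t_0$. The same reasoning applies to $v$ and $w$, with $\alpha$ and $\kappa$ in place of $\beta$.
\end{proof}

For $\{i,j\}=\{1,2\}$, write $U\preceq_iV$ if $U_i\le V_i$ and $U_j\ge V_j$. The next two propositions are classical (see \cite{CCbook,Sattinger,Smith}), and we recall why they hold here.

\begin{proposition}\label{order}
Let $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item[(a)] If $U,V\in R$ and $U\preceq_iV$, then $S_tU\preceq_iS_tV$ for all $t\ge0$.
\item[(b)] Let $P\in R$ be of class $C^2(\bar\Omega)$, with $\partial_nP=0$, $F_i(P)\ge0$ and $F_j(P)\le0$. Then $S_tP$ is nondecreasing in $t$ with respect to $\preceq_i$, and converges uniformly to a steady state in $R$.
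\end{enumerate}
\end{proposition}

\begin{proof}
The off-diagonal derivatives of the reaction terms that couple $u$ and $v$ are $\beta-u$ and $\alpha-v$, which are nonnegative on the convex set $R$. Those that couple $(u,v)$ and $w$ are nonpositive. So the system is cooperative on $R$ once the sign of $U_j$ is reversed. The maximum principle gives (a), and it gives $P\preceq_iS_sP$ for $s\ge0$ in (b). Hence $S_tP\preceq_iS_{t+s}P$. A monotone precompact orbit converges, and its limit is a steady state.
\end{proof}

The operator $L_2$ is symmetric in $L^2(\Omega)$, and $L_1$ is symmetric for the inner product
\[
\langle(\phi_1,\phi_2),(\psi_1,\psi_2)\rangle=\int_\Omega\Big(\frac\kappa\beta\phi_1\psi_1+\frac\kappa\alpha\phi_2\psi_2\Big).
\]
We denote both inner products by $\langle\cdot,\cdot\rangle$. For a H\"older continuous function $h$, the quadratic forms of $-(L_i+h)$ on $H^1$ are
\begin{align*}
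Q_1(h;\Phi)&=\int_\Omega\Big[\frac\kappa\beta\big(d_1|\nabla\phi_1|^2-h\phi_1^2\big)+\frac\kappa\alpha\big(d_2|\nabla\phi_2|^2-h\phi_2^2\big)\\
&\hspace{5.5cm}+\frac{\kappa}{\alpha\beta}(\alpha\phi_1-\beta\phi_2)^2\Big],\\
Q_2(h;\phi)&=\int_\Omega\big(d_3|\nabla\phi|^2-h\phi^2\big),
\end{align*}
where $\Phi=(\phi_1,\phi_2)$. The principal eigenvalue of $L_i+h$ is
\begin{equation}\label{rayleigh}
\lambda_i(h)=-\inf_{\Phi\in H^1\setminus\{0\}}\frac{Q_i(h;\Phi)}{\langle\Phi,\Phi\rangle}.
\end{equation}
It is clear from this formula that $|\lambda_i(h)-\lambda_i(\tilde h)|\le\|h-\tilde h\|_\infty$.

\begin{proposition}\label{eigen}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item[(a)] The infimum in \eqref{rayleigh} is attained at a positive function, and every minimizer is a classical solution of $(L_i+h)\Phi=\lambda_i(h)\Phi$.
\item[(b)] If $E\in R$ is a steady state, then $Q_i(h[E];E_i)=0$. If moreover $E_i\ne0$, then $\lambda_i(h[E])=0$.
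\end{enumerate}
\end{proposition}

\begin{proof}
Minimizers exist and are classical eigenfunctions by Rayleigh's principle and elliptic regularity. Taking absolute values of the components does not increase $Q_i$, and a nonnegative eigenfunction is positive by the strong maximum principle. For (b), pair the equation $(L_i+h[E])E_i=0$ first with $E_i$ and then with the positive eigenfunction.
\end{proof}

\section{Competitive exclusion in the three-component system}

For $\Phi=(\phi_1,\phi_2)$ we introduce the variables
\begin{equation}\label{zy}
z=\phi_1+\phi_2,\qquad y=\frac{\alpha\phi_1-\beta\phi_2}{\sqrt{\alpha\beta}},
\end{equation}
which diagonalize the switching terms. The inverse transformation is
\[
\sqrt{\frac\kappa\beta}\,\phi_1=\frac{\sqrt\beta\,z+\sqrt\alpha\,y}{\sqrt\kappa},\qquad
\sqrt{\frac\kappa\alpha}\,\phi_2=\frac{\sqrt\alpha\,z-\sqrt\beta\,y}{\sqrt\kappa}.
\]
Substituting this into $Q_1$ gives the identity on which the proof rests:
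\begin{equation}\label{key}
Q_1(h;\Phi)=\int_\Omega\Big[\bar d\,|\nabla z|^2-hz^2-2b\,\nabla z\cdot\nabla y+a|\nabla y|^2+(\kappa-h)y^2\Big],
\end{equation}
where
\[
\bar d=\frac{\beta d_1+\alpha d_2}{\kappa},\qquad a=\frac{\alpha d_1+\beta d_2}{\kappa},\qquad b=\frac{\sqrt{\alpha\beta}\,(d_2-d_1)}{\kappa}.
\]
The condition $\max m<\kappa$, which gave the order structure, also fixes the sign of the last term in \eqref{key}. Indeed,
\begin{equation}\label{bounds}
\delta\le\kappa-h[U]\le K:=3\kappa-\min_{\bar\Omega}m\qquad\text{for all }U\in R.
\end{equation}
Let $\mu$ be the first positive Neumann eigenvalue of $-\Delta$ on $\Omega$. Noting that $a\bar d-b^2=d_1d_2$, we define
\begin{equation}\label{constants}
C_1=\bar d-\frac{b^2}{a}=\frac{(\alpha+\beta)d_1d_2}{\alpha d_1+\beta d_2},\qquad
C_2=\bar d-\frac{b^2}{a+K/\mu}.
\end{equation}
These numbers do not depend on $d_3$. Since $a<d_2$ and $b>0$, they satisfy $d_1<C_1<C_2<\bar d$.

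In the following lemma, $i$ is the index of the population that will win.

\begin{lemma}\label{invade}
Let either $d_3<C_1$ and $(i,j)=(2,1)$, or $d_3>C_2$ and $(i,j)=(1,2)$. If $E\in R$ is a steady state with $E_j\ne0$, or if $E=0$, then $\lambda_i(h[E])>0$.
\end{lemma}

\begin{proof}
Suppose first that $E=0$, so that $h[E]=m$. We have $Q_i(m;M_i)=-\kappa^2\int_\Omega m\le0$, and so $\lambda_i(m)\ge0$. If equality held, $M_i$ would be a minimizer in \eqref{rayleigh}, and then $mM_i=(L_i+m)M_i=0$. This contradicts (H).

Now let $E=(u,v,w)$ with $E_j\ne0$, and put $h=h[E]$. We claim that $E_j$ is not a constant multiple of $M_j$. Otherwise its equation gives $h\equiv0$. Then $Q_1(0;E_1)=Q_2(0;E_2)=0$, so $u$, $v$, $w$ are constant. Hence $m=u+v+w$ is constant, contrary to (H).

\emph{Case $d_3<C_1$.} Define $z$ and $y$ by \eqref{zy} with $\Phi=(u,v)$. Since
\[
a|\nabla y|^2-2b\,\nabla z\cdot\nabla y\ge-\frac{b^2}{a}|\nabla z|^2,
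\]
it follows from \eqref{key} and \eqref{bounds} that
\[
0=Q_1(h;E_1)\ge Q_2(h;z)+(C_1-d_3)\int_\Omega|\nabla z|^2+\delta\int_\Omega y^2 .
\]
By the claim, the last two terms do not both vanish. Thus $Q_2(h;z)<0$, and $\lambda_2(h)>0$.

\emph{Case $d_3>C_2$.} Let $\bar w$ be the average of $w$ over $\Omega$, and choose $\Phi$ so that
\[
z=w,\qquad y=s(w-\bar w),\qquad\text{where } s=\frac{b}{a+K/\mu}.
\]
We have $\int_\Omega hw^2=d_3\int_\Omega|\nabla w|^2$, because $Q_2(h;w)=0$. Poincar\'e's inequality gives $\mu\int_\Omega(w-\bar w)^2\le\int_\Omega|\nabla w|^2$. Hence \eqref{key} and \eqref{bounds} yield
\[
Q_1(h;\Phi)\le\Big[\bar d-d_3-2bs+\Big(a+\frac K\mu\Big)s^2\Big]\int_\Omega|\nabla w|^2=(C_2-d_3)\int_\Omega|\nabla w|^2 .
\]
By the claim, $w$ is not constant. Thus $Q_1(h;\Phi)<0$, and $\lambda_1(h)>0$.
\end{proof}

We can now prove \cite[Theorem 4.6]{CCY}, with explicit constants.

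\begin{theorem}\label{main}
Under hypothesis (H), the constants in \eqref{constants} satisfy
\[
d_1<C_1<C_2<\frac{\beta d_1+\alpha d_2}{\alpha+\beta},
\]
and \eqref{model} has the following properties.
\begin{enumerate}
\item[(i)] For $0<d_3<C_1$, there is exactly one steady state $(0,0,w^*)$ with $w^*$ positive. It is globally asymptotically stable in $X_1^+\times(X_2^+\setminus\{0\})$.
\item[(ii)] For $d_3>C_2$, there is exactly one steady state $(u^*,v^*,0)$ with $(u^*,v^*)$ positive. It is globally asymptotically stable in $(X_1^+\setminus\{0\})\times X_2^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $(i,j)$ as in Lemma \ref{invade}, and write $\preceq$ for $\preceq_i$. We denote the sum of the components of a vector $\Phi$ by $\sigma(\Phi)$.

\emph{Step 1: the extreme orbits.} The largest element $A$ and the smallest element $B$ of $R$ are given by
\[
A_i=M_i,\quad A_j=0,\qquad\qquad B_i=0,\quad B_j=M_j.
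\]
Since $h[A]=h[B]=m-\kappa<0$, Proposition \ref{order}(b) applies to $B$, and it applies to $A$ with $i$ and $j$ interchanged. So $S_tA$ decreases to a steady state $A^*$, and $S_tB$ increases to a steady state $B^*$. A population that is absent stays absent, so $A_j^*=0$ and $B_i^*=0$. In particular, either $B_j^*\ne0$ or $B^*=0$, and Lemma \ref{invade} gives $\lambda_i(h[B^*])>0$. By continuity we can fix $T>0$ such that
\[
\lambda:=\lambda_i(h[S_TB])>0 .
\]
Let $\Phi$ be a corresponding positive eigenfunction, scaled so that $\Phi\le M_i$ and $\sigma(\Phi)\le\lambda$.

\emph{Step 2: orbits that increase to $A^*$.} For $0<\varepsilon\le1$, define $P^\varepsilon\in R$ by $P_i^\varepsilon=\varepsilon\Phi$ and $P_j^\varepsilon=(S_TB)_j$. Then $h[P^\varepsilon]=h[S_TB]-\varepsilon\sigma(\Phi)$. Since $(S_tB)_j$ is nonincreasing in $t$, we obtain
\[
F_i(P^\varepsilon)=\big(\lambda-\varepsilon\sigma(\Phi)\big)\varepsilon\Phi\ge0,\qquad F_j(P^\varepsilon)\le F_j(S_TB)\le0 .
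\]
Hence $S_tP^\varepsilon$ increases to a steady state $E$, and $\varepsilon\Phi\le E_i\le A_i^*$ because $P^\varepsilon\preceq A$. Proposition \ref{eigen}(b) gives $\lambda_i(h[E])=0$, so Lemma \ref{invade} forces $E_j=0$. Thus $h[E]-h[A^*]=\sigma(A_i^*-E_i)\ge0$. By the symmetry of $L_i$,
\[
0=\langle E_i,L_iA_i^*\rangle-\langle L_iE_i,A_i^*\rangle=\big\langle\sigma(A_i^*-E_i)\,E_i,\,A_i^*\big\rangle .
\]
As $E_i$ and $A_i^*$ are positive, it follows that $E=A^*$.

\emph{Step 3: trapping.} Let $U\in X^+$ with $U_i\ne0$. Take $t_0$ from Proposition \ref{box} and put $\tau=t_0+T$. From $B\preceq S_{t_0}U$ we get $(S_\tau U)_j\le(S_TB)_j$. Also, $(S_\tau U)_i$ is positive, so it is at least $\varepsilon\Phi$ for some $\varepsilon\in(0,1]$. Therefore $P^\varepsilon\preceq S_\tau U\preceq A$, and
\begin{equation}\label{trap}
S_tP^\varepsilon\preceq S_{t+\tau}U\preceq S_tA\qquad\text{for all }t\ge0 .
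\end{equation}
Both bounds converge uniformly to $A^*$, so $S_tU\to A^*$. In particular, $A^*$ is the only steady state in $X^+$ at which population $i$ is present.

It remains to prove Lyapunov stability. By Proposition \ref{box} and the continuity of $S_\tau$, one choice of $t_0$ and $\varepsilon$ serves for all $U$ in a small neighborhood of $A^*$ in $X^+$. Given $\eta>0$, \eqref{trap} then provides a time $t_1$ such that $\|S_tU-A^*\|_\infty<\eta$ for all these $U$ and all $t\ge t_1$. By continuous dependence, the same bound holds for $0\le t\le t_1$ if $U$ is close enough to $A^*$.
\end{proof}

\begin{remark}\label{sharp}
The constant $C_1$ is the harmonic mean of $d_1$ and $d_2$ with weights $\beta/\kappa$ and $\alpha/\kappa$. It is the largest constant, independent of $\Omega$ and $m$, for which (i) holds. To see this, replace $\Omega$ by $\ell\Omega$ and $m(x)$ by $m(x/\ell)$. This preserves (H) and $K$, and it replaces $\mu$ by $\mu/\ell^2$. So $C_2\to C_1$ as $\ell\to0$, and any given $d_3>C_1$ falls under (ii) once $\ell$ is small.
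\end{remark}

\section{Dependence of the outcome on the switching rates}

The global results of \cite[Section 5]{CCY}, in which $\alpha$ or $\beta$ varies, are obtained there by a further analysis of eigenvalues and limiting steady states. With the formulas \eqref{constants} they follow directly from Theorem \ref{main}. In this section we fix a non-constant $m$ with $\int_\Omega m\ge0$ and rates $d_1<d_3<d_2$, and we put $r=(d_2-d_3)/(d_3-d_1)$. We say that $w$ \emph{wins} if the conclusion of Theorem \ref{main}(i) holds, and that $(u,v)$ \emph{wins} if that of (ii) holds.

\begin{theorem}\label{rates}
\begin{enumerate}
\item[(i)] Fix $\alpha\ge\max_{\bar\Omega}m$ and let $\beta_1=d_1r\alpha/d_2$. There is $\beta_2\in[\beta_1,r\alpha)$ such that $w$ wins for $0<\beta<\beta_1$ and $(u,v)$ wins for $\beta>\beta_2$.
\item[(ii)] Fix $\beta\ge\max_{\bar\Omega}m$ and let $\alpha_2=d_2\beta/(d_1r)$. There is $\alpha_1\in(\beta/r,\alpha_2]$ such that $(u,v)$ wins for $0<\alpha<\alpha_1$ and $w$ wins for $\alpha>\alpha_2$.
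\end{enumerate}
\end{theorem}

\begin{proof}
In both cases (H) holds for every positive value of the varying rate. Clearing denominators shows that
\[
d_3<C_1\iff\frac\beta\alpha<\frac{d_1}{d_2}\,r,\qquad\qquad d_3\ge\bar d\iff\frac\beta\alpha\ge r .
\]
Since $C_2<\bar d$, we have $d_3>C_2$ whenever $\beta/\alpha\ge r$. As $C_2$ is continuous in $(\alpha,\beta)$, this inequality persists when the varying rate is near the value at which $\beta/\alpha=r$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
Part (i) contains \cite[Theorem 5.3]{CCY}. Part (ii) corresponds to \cite[Theorem 5.4]{CCY}, whose arXiv version places the two thresholds below $\beta/r$. That inequality should be reversed: at $\alpha=\beta/r$ we have $d_3=\bar d$, and so $(u,v)$ wins.
\end{remark}

\section{Conclusions}

Under (H), the switching population competes like a simple diffuser whose rate lies between two averages of $d_1$ and $d_2$, both weighted by the fraction of time spent in each mode. It is excluded by every competitor that is slower than the harmonic mean $C_1$. It excludes every competitor that is faster than $C_2$, which is strictly less than the arithmetic mean. Both facts come from the identity \eqref{key}, and the gap between the two thresholds closes as the habitat shrinks.

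We have not determined the dynamics for $C_1\le d_3\le C_2$, where the question of coexistence raised in \cite{CCY} remains. Our argument also does not cover slow switching, $\alpha+\beta<\max m$, for which both the invariance of $R$ and the sign of the last term in \eqref{key} may fail. Switching rates that depend on location would likewise need further ideas, since $L_1$ is then in general not symmetric.

\end{document}
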